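\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{plain}
\newcommand{\kindoftheorem}{Theorem}
\newtheorem*{theoremcustom}{\kindoftheorem}

\newcommand{\cat}[1]{\mathbf{#1}}
\newcommand{\bC}{\cat C}
\newcommand{\bH}{\cat H}
\newcommand{\bL}{\cat L}
\newcommand{\bV}{\cat V}
\newcommand{\hC}{\widehat{\bC}}
\newcommand{\Dcpo}{\cat{Dcpo}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\lin}{\multimap}
\newcommand{\run}{\mathrm{run}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\II}{\mathbb I}
\newcommand{\JJ}{\mathbb J}
\newcommand{\RR}{\mathcal R}
\newcommand{\myparagraph}[1]{\medskip\noindent\textit{#1.}}

\title{Quantum circuits and linear logic over a complete host category}
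\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Rennela and Staton showed that a model of the circuit language EWire embeds in a linear/non-linear model over the same host category, provided that the host is locally presentable. We prove that it is enough for the host to be complete. The host need not have colimits or satisfy any presentability or boundedness condition, so the result applies to dcpos. More generally, over any complete base, every small symmetric monoidal enriched category embeds in one that is closed, complete and cocomplete. We also prove converses. Completeness of the host is always necessary if the linear category is to be complete, and under mild hypotheses it is necessary for the mere existence of embeddings. In particular, the embedding theorem fails over finite sets and over the usual cartesian closed categories of continuous domains.
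\end{abstract}

\maketitle

\section*{Introduction}

A quantum program is often a classical program that assembles circuits and then runs them. Rennela and Staton~\cite{rs} model this arrangement with two categories. A cartesian closed category $\bH$ interprets the classical host language, and a symmetric monoidal category $\bC$, enriched in $\bH$, interprets the circuits. Together with some structure for classical wires and for running circuits, this is an \emph{EWire model}.

Linear logic asks for more. In a linear/non-linear (LNL) model~\cite{benton}, the linear category has function spaces $A\lin B$, and every host type has a linear counterpart. Can these connectives be added to a given EWire model without changing either its circuits or its host?

The main theorem of~\cite{rs}, Theorem~4.5 there, answers yes when $\bH$ is locally presentable. (This hypothesis appears in the introduction of that paper and in the lemma on which the proof rests, though not in the statement itself.) The hypothesis is a real restriction. It excludes $\Dcpo$, which is the host used in~\cite{rs} for recursion. In this paper we replace it by completeness, and show that completeness is essentially the right condition.

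\subsection*{Complete hosts}
The known proof takes a reflective subcategory of a presheaf category. It uses colimits in $\bH$ to define the tensor product, and presentability to construct the reflection. We avoid both, and we do not need the base to be cartesian.

\renewcommand{\kindoftheorem}{Theorem~\ref{thm:completion}}
\begin{theoremcustom}[paraphrased]
Over a complete symmetric monoidal closed base, every small symmetric monoidal enriched category embeds fully in one that is closed, complete and cocomplete. The embedding preserves small limits, internal homs, and all small colimits over which the tensor product distributes.
\end{theoremcustom}

We adjoin the missing objects in stages. At each stage we pass to the Kleisli category of a commutative submonad of a continuation monad. This submonad is built from limits alone, so the new hom-objects stay in the base. For EWire we obtain the following.

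\renewcommand{\kindoftheorem}{Theorem~\ref{thm:embedding}}
\begin{theoremcustom}[paraphrased]
Every small EWire model with a complete host embeds in an LNL-EWire model over that host. It even suffices that the host has limits of those small diagrams that admit a cone.
\end{theoremcustom}

\subsection*{Incomplete hosts}
One might hope to assume nothing at all about the host. This is impossible. A map out of $A\lin B$ can be built by feeding half of a joint state to the unknown function, and it can be tested by supplying a particular function. A single object of the host must lie between all these constructions and all these tests. We show that every small limit problem can be encoded in this way.

\renewcommand{\kindoftheorem}{Theorem~\ref{thm:converse}}
\begin{theoremcustom}[paraphrased]
A host is complete if and only if all its small EWire models embed in complete LNL-EWire models. Suppose that the host has an initial object and split idempotents, and either has a small dense subcategory or satisfies the solution set condition. Then it is complete if and only if all its small EWire models embed in some LNL-EWire model.
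\end{theoremcustom}

In the second statement, neither the initial object nor the size condition can be omitted (Section~\ref{sub:examples}).

\myparagraph{Relation to previous work}
The construction in~\cite{rs} combines Day's convolution and reflection theorems~\cite{day70,day72} with Kelly's theory of continuous functors~\cite[Ch.~6]{kelly}. The most general version of it that we know is due to Lucyshyn-Wright and Parker~\cite[\S12]{lwp}, whose base is locally bounded and satisfies a cowellpoweredness condition. Locally bounded bases are complete and cocomplete, and $\Dcpo$ is not among them (Section~\ref{sub:dcpo}). The special case in which only finite sums are to be preserved can be approached through the work of Borceux and Day~\cite{borceux-day}. Presheaf models of quantum languages over particular bases appear in~\cite{fkrs-biset,fkrs-lambek,tsukada-asada}, and Shulman~\cite{shulman} gives $*$-autonomous completions over sets.

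We borrow several ideas. The submonad in Lemma~\ref{lem:thunk} is the first step of a construction of Fakir~\cite{fakir}; see also~\cite[\S4]{moss-perrone}. That thunkable maps are central is due to F\"uhrmann~\cite{fuhrmann}, and their use for continuation monads is close to Taylor's treatment of sobriety~\cite{taylor}. Completions of ordinary categories that preserve both limits and colimits go back to Trnkov\'a~\cite{trnkova} and Lambek~\cite{lambek}. The maps out of $A\lin B$ described above are the combs of quantum information theory~\cite{combs}.

\section{Enriched models of circuits and of linear logic}

\subsection{Preliminaries}\label{sub:prelim}

\myparagraph{Size}
We fix an inaccessible cardinal $\kappa$ and call a set \emph{small} if it has fewer than $\kappa$ elements. Hosts, and bases of enrichment generally, are locally small and have at most $\kappa$ objects. \emph{Complete} means having all small limits.

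\myparagraph{Limits and colimits}
Let $\bV$ be a symmetric monoidal closed category, with internal hom $[-,-]$. We follow~\cite{kelly}. By a \emph{small limit} in a $\bV$-category we mean either a weighted limit indexed by a small $\bV$-category, or a conical limit of a small ordinary diagram. In both cases the universal property is an isomorphism of hom-objects, and we write $\{W,D\}$ for the limit. Small colimits $W*D$ are dual. They include the copowers $h\odot A$, for which $\bC(h\odot A,B)\cong[h,\bC(A,B)]$.

Let $\bC$ be a symmetric monoidal $\bV$-category. An \emph{internal hom} of $A$ and $B$ is an object $N$ with a map $N\otimes A\to B$ that induces isomorphisms $\bC(X,N)\cong\bC(X\otimes A,B)$ for all $X$. A colimit is \emph{distributive} if every functor $X\otimes-$ preserves it.

\begin{defi}
A symmetric monoidal $\bV$-category $\bC'$ is a \emph{regular extension} of $\bC$ if $\bC$ is a full symmetric monoidal $\bV$-subcategory of $\bC'$, and the small limits, internal homs and distributive small colimits of $\bC$ remain such in $\bC'$.
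\end{defi}

In a closed category all colimits are distributive, so a closed extension could not preserve any further colimits.

\myparagraph{Presheaves}
For intermediate calculations we enlarge the base, as in~\cite[\S3.11]{kelly}. Let $\bV'$ be the category of ordinary presheaves on $\bV$, with values in sets of any size, under Day convolution. It is symmetric monoidal closed, and has all set-indexed limits and colimits. The Yoneda embedding $\bV\to\bV'$ is strong symmetric monoidal and preserves internal homs and limits. We treat it as the inclusion of a replete full subcategory.

For a small symmetric monoidal $\bV$-category $\bC$, put $\hC=[\bC\op,\bV']$. By~\cite{day70}, this is a symmetric monoidal closed $\bV'$-category, with pointwise limits and colimits, and
\begin{equation}\label{eq:day}
(X\lin Q)(A)\cong\int_{B\in\bC}[XB,\,Q(A\otimes B)].
\end{equation}
The Yoneda embedding $y:\bC\to\hC$ is fully faithful and strong symmetric monoidal. It preserves limits and, by~\eqref{eq:day}, internal homs.

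\subsection{EWire models and their embeddings}
The next two definitions are from~\cite{rs}.

\begin{defi}
An \emph{EWire model} $(\bC,\bH,\bH_0,T)$ consists of:
\begin{enumerate}
\item a cartesian closed category $\bH$, the \emph{host}, with a strong monad $T$;
\item a small full subcategory $j:\bH_0\subseteq\bH$;
\item a symmetric monoidal $\bH$-category $\bC$ with distributive copowers by the objects of $\bH_0$; we write $Jh=h\odot I$;
\item a morphism $\run:\bC(I,J-)\to Tj$ of enriched monads relative to $j$.
\end{enumerate}
We call the model \emph{small} if $\bC$ is small.
\end{defi}

\begin{defi}
An \emph{LNL model} over $\bH$ is a symmetric monoidal closed category $\bL$ with a symmetric monoidal adjunction $F\dashv G$, where $F:\bH\to\bL$. An \emph{LNL-EWire model} has in addition a small full symmetric monoidal subcategory $\bL_0\subseteq\bL$ and a small full subcategory $\bH_0\subseteq\bH$ that $F$ maps into $\bL_0$.
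\end{defi}

By~\cite[Lemma~4.2]{rs}, an LNL model over $\bH$ amounts to a symmetric monoidal closed $\bH$-category with all copowers. The correspondence is given by
\[
F=-\odot I,\qquad G=\bL(I,-),\qquad \bL(X,Y)=G(X\lin Y).
\]

An EWire model \emph{embeds} in an LNL-EWire model with the same $\bH$ and $\bH_0$ if $\bL_0=\bC$ as symmetric monoidal $\bH$-categories and there is a relative monad morphism $GFj\to Tj$. This is the conclusion of~\cite[Theorem~4.5]{rs}. Since $\bL_0$ is small, it only makes sense for small models. We call a host \emph{universal} if every small EWire model over it embeds in an LNL-EWire model.

\section{Closed completions over a complete base}\label{sec:completion}

Throughout this section, $\bV$ is a complete symmetric monoidal closed category.

\begin{thm}\label{thm:completion}
Every small symmetric monoidal $\bV$-category has a regular extension to a symmetric monoidal $\bV$-category that is closed, complete and cocomplete.
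\end{thm}

The proof follows two lemmas. The first collects known facts~\cite{fakir,fuhrmann}, which we prove in the form we need.

\subsection{The submonad of thunkable maps}

\begin{lem}\label{lem:thunk}
Let $(K,\eta,\mu,t)$ be a strong monad on a symmetric monoidal category with equalizers. Let $\sigma_X:SX\to KX$ be the equalizer of $K\eta_X$ and $\eta_{KX}$.
\begin{enumerate}
\item $S$ is a strong submonad of $K$, and it is commutative.
\item If $\eta_R$ has a retraction, then the unit $R\to SR$ is invertible.
\end{enumerate}
\end{lem}

\begin{proof}
Call $f:X\to KY$ \emph{thunkable} if $K\eta\circ f=\eta\circ f$, that is, if $f$ factors through $\sigma_Y$. By naturality, every map of the form $\eta\circ u$ is thunkable. Let $f:X\to KY$ and $g:Y\to KZ$ be thunkable, and write $g^*=\mu\circ Kg$. Then
\begin{align*}
K\eta\circ g^*\circ f&=\mu\circ K(K\eta\circ g)\circ f=\mu\circ K(\eta\circ g)\circ f=Kg\circ f,\\
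\eta\circ g^*\circ f&=K(g^*)\circ\eta\circ f=K(g^*)\circ K\eta\circ f=Kg\circ f,
\end{align*}
so $g^*\circ f$ is thunkable. So is $t\circ(1\otimes f)$, because
\[
K\eta\circ t\circ(1\otimes f)
=Kt\circ t\circ(1\otimes(K\eta\circ f))
=Kt\circ t\circ(1\otimes(\eta\circ f))
=\eta\circ t\circ(1\otimes f).
\]
Hence $Ku\circ\sigma$, $\eta$, $\sigma^*\circ\sigma$ and $t\circ(1\otimes\sigma)$ all factor through $\sigma$. These factorizations give the functor, unit, multiplication and strength of $S$. The laws are inherited because $\sigma$ is monic.

Let $t'$ be the strength on the other side. The two double strengths $KX\otimes KY\to K(X\otimes Y)$ are $\delta=\mu\circ Kt\circ t'$ and $\delta'=\mu\circ Kt'\circ t$. Put
\[
\varphi=\mu\circ K\delta'\circ t':\ KKX\otimes KY\to K(X\otimes Y).
\]
Then $\varphi\circ(\eta_{KX}\otimes1)=\delta'$. Since $\delta'\circ(\eta_X\otimes1)=t$, we also have $\varphi\circ(K\eta_X\otimes1)=\delta$. Thus $\delta$ and $\delta'$ agree after $\sigma\otimes\sigma$, and $S$ is commutative.

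For (2), suppose that $r\circ\eta_R=1$. Then $r\circ\sigma$ is a retraction of the unit $R\to SR$. It is also a section, since $\sigma$ is monic and
\[
\eta_R\circ r\circ\sigma=Kr\circ\eta_{KR}\circ\sigma=Kr\circ K\eta_R\circ\sigma=\sigma.\qedhere
\]
\end{proof}

\subsection{Adjoining a small set of objects}
Let $\bC$ be a small symmetric monoidal $\bV$-category. We use three properties of presheaves in $\hC$.
\begin{itemize}
\item $Q$ is \emph{$\bV$-valued} if $QA\in\bV$ for every $A$.
\item $X$ is \emph{tame} if $X\lin Q$ is $\bV$-valued whenever $Q$ is.
\item $Q$ is \emph{local} if it sends each distributive small colimit of $\bC$ to a limit.
\end{itemize}
Representables are $\bV$-valued and local. We also have the following facts.
\begin{enumerate}
\item[(a)] \emph{$\bV$-valued presheaves are tame, and are closed under small limits.} Indeed, the end~\eqref{eq:day} and the limits in question are computed from small products, equalizers and internal homs, all of which stay in $\bV$.
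\item[(b)] \emph{Tame presheaves are closed under $\otimes$ and small colimits.} This follows from $(X\otimes Y)\lin Q\cong X\lin(Y\lin Q)$ and $(W*D)\lin Q\cong\{W,D\lin Q\}$.
\item[(c)] \emph{If $X$ is tame and $Q$ is $\bV$-valued, then $\hC(X,Q)\cong(X\lin Q)(I)$ lies in $\bV$.}
\item[(d)] \emph{Local presheaves are closed under limits, and under $X\lin-$ for every $X\in\hC$.} For the second claim, $-\otimes B$ takes distributive colimits to distributive colimits. So $Q(-\otimes B)$ is local when $Q$ is, and~\eqref{eq:day} applies.
\end{enumerate}

A \emph{task} in $\bC$ is a request for one of three things: the limit of a given small diagram, a distributive colimit of a given small diagram, or the internal hom of a given pair of objects. The diagrams may be weighted.

\begin{lem}\label{lem:step}
Given a small set of tasks in $\bC$, there is a small regular extension of $\bC$ in which they are all fulfilled.
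\end{lem}

\begin{proof}
Let $\RR\subseteq\hC$ consist of the representables, the presheaves $\{W,yD\}$ for the requested limits, and the presheaves $yA\lin yB$ for the requested internal homs. This is a small set, whose members are $\bV$-valued and local by (a) and (d). Put
\begin{equation}\label{eq:K}
KX=\prod_{R\in\RR}\big((X\lin R)\lin R\big).
\end{equation}
As a product of continuation monads, $K$ is a strong monad on $\hC$. For $R\in\RR$, the unit $\eta_R$ has a retraction: project to $(R\lin R)\lin R$ and evaluate at the identity.

Let $S$ be the submonad of Lemma~\ref{lem:thunk}. By (d), $KY$ is local for every $Y$. If $Y$ is tame, then by (a) the presheaves $Y\lin R$, $KY$ and $KKY$ are in turn $\bV$-valued. Taking equalizers, we find that
\begin{equation}\label{eq:S}
SY\text{ is always local, and is $\bV$-valued when $Y$ is tame.}
\end{equation}

A commutative monad is a symmetric monoidal monad~\cite{kock}. Its Kleisli category is therefore a symmetric monoidal category enriched in $\hC$, with hom-objects $X\lin SY$. Changing base along $\hC(yI,-)$ gives a symmetric monoidal $\bV'$-category $\hC_S$ with
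\begin{equation}\label{eq:kleisli}
\hC_S(X,Y)=\hC(X,SY),
\end{equation}
and an identity-on-objects symmetric monoidal $\bV'$-functor $U:\hC\to\hC_S$. By Lemma~\ref{lem:thunk}(2),
\begin{equation}\label{eq:R}
U:\hC(X,R)\to\hC_S(X,R)\quad\text{is invertible for all $X\in\hC$ and $R\in\RR$.}
\end{equation}

Let $\bC'$ be the full subcategory of $\hC_S$ generated under $\otimes$ by $\RR$ and by the presheaves $W*yD$ for the requested colimits. It is small, and its objects are tame by (a) and (b). By \eqref{eq:S}, \eqref{eq:kleisli} and (c), its hom-objects lie in $\bV$. By~\eqref{eq:R}, the strong symmetric monoidal $\bV$-functor $Uy:\bC\to\bC'$ is fully faithful. We now check the universal properties.

\emph{Limits and internal homs.} These are described by maps into the objects concerned. So~\eqref{eq:R} shows that $U$ preserves every limit whose diagram and vertex lie in $\RR$, and every internal hom $R\lin R'$ for which $R'$ and $R\lin R'$ lie in $\RR$. This provides the requested limits and internal homs. It also shows that those already in $\bC$ survive, since $y$ preserves them.

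\emph{New colimits.} By~\eqref{eq:kleisli}, $U$ preserves colimits. So does each $X\otimes-$ on $\hC$. Hence $W*yD$ is a distributive colimit in $\bC'$.

\emph{Old colimits.} For $X,Y\in\bC'$ we have, naturally in $A\in\bC$,
\[
\bC'(X\otimes yA,\,Y)\cong(X\lin SY)(A).
\]
The presheaf $X\lin SY$ is local by~\eqref{eq:S} and (d). So a distributive small colimit of $\bC$ is sent to a distributive colimit of $\bC'$.

Finally, we make $Uy$ an inclusion. Take the disjoint union of the objects of $\bC$ and $\bC'$, and pull back the hom-objects from $\bC'$. Tensor two objects in $\bC$ if both come from $\bC$, and tensor their images in $\bC'$ otherwise. Transporting the structure along the coherence isomorphisms of $Uy$ gives an equivalent category that contains $\bC$ as a full symmetric monoidal subcategory.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion}]
Since $\kappa^{<\kappa}=\kappa$, a small $\bV$-category has at most $\kappa$ tasks, up to isomorphism of indexing categories. We build a chain $(\bC_\alpha)_{\alpha<\kappa}$ of small symmetric monoidal $\bV$-categories, starting from the given one. We may take their objects to be ordinals below $\kappa$, so that all choices are made within a set.

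When $\bC_\alpha$ has been defined, list its tasks as $(\tau_{\alpha,\beta})_{\beta<\kappa}$. Obtain $\bC_{\gamma+1}$ by applying Lemma~\ref{lem:step} to $\bC_\gamma$ and the small set of tasks $\{\tau_{\alpha,\beta}\mid\alpha,\beta\le\gamma\}$. At limit ordinals take unions, which are small because $\kappa$ is regular. Put $\bL=\bigcup_{\alpha<\kappa}\bC_\alpha$.

Hom-objects never change along the chain. The universal property of a limit, an internal hom or a distributive colimit is tested against one or two objects at a time, so it passes to unions. By induction, each $\bC_\gamma$, and $\bL$ itself, is a regular extension of all earlier stages.

By regularity of $\kappa$, every task in $\bL$ lies in some $\bC_\alpha$, and so is some $\tau_{\alpha,\beta}$. It is fulfilled at stage $\max(\alpha,\beta)+1$, and remains fulfilled in $\bL$. Thus $\bL$ is closed, complete and cocomplete.
\end{proof}

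\subsection{A canonical completion over a well-powered base}
The category just constructed depends on choices. When $\bV$ is well-powered, the argument of the special adjoint functor theorem gives a canonical one, which is an enriched monoidal form of Lambek's completion~\cite{lambek}.

\begin{prop}\label{prop:canonical}
Suppose that $\bV$ is also well-powered. Let $\bL$ be the least replete full subcategory of $\hC$ that contains the representables and is closed under small limits and under $P\lin-$ for tame $P$. Then $\bL$ consists of local $\bV$-valued presheaves, and it is a closed, complete and cocomplete regular extension of $\bC$.
\end{prop}

\begin{proof}
The first claim follows from (a) and (d). Define $K$ by~\eqref{eq:K}, with $\RR$ the set of representables. Let $X$ be tame, so that $KX\in\bL$. Up to isomorphism, there is only a small set of componentwise monic maps $Q\to KX$ with $Q\in\bL$ through which $\eta_X$ factors. Let $\overline X\in\bL$ be their intersection, and let $r:X\to\overline X$ be the induced map.

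Two maps $\overline X\to Q$ in $\bL$ that agree after $r$ are equal, since their equalizer is again such a subobject. For tame $P$ and $R\in\RR$, any map $X\to P\lin R$ extends along $r$. Indeed, its transpose $P\to X\lin R$ gives the composite
\[
\overline X\to KX\to(X\lin R)\lin R\to P\lin R.
\]
So $r\lin R:(\overline X\lin R)\to(X\lin R)$ induces a bijection on maps out of any tame $P$. Its domain and codomain are tame, so it is invertible. The class of $Q$ for which $r\lin Q$ is invertible is closed under limits and under $P\lin-$. It therefore contains $\bL$.

It follows that $\bL$ is reflective in the symmetric monoidal $\bV'$-category of tame presheaves, and that the reflector inverts each $r\otimes Y$. By Day's argument~\cite{day72,day73}, $\bL$ is then symmetric monoidal under $\overline{Q\otimes Q'}$, and the reflector is strong monoidal. The internal hom is $\lin$. Small limits are inherited, and small colimits are obtained by reflection, using (b). The embedding $y$ preserves limits and internal homs. It preserves distributive small colimits because the objects of $\bL$ are local.
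\end{proof}

\section{From EWire models to linear/non-linear models}\label{sec:embedding}

\begin{thm}\label{thm:embedding}
Let $(\bC,\bH,\bH_0,T)$ be a small EWire model. Suppose that every small diagram in $\bH$ that admits a cone has a limit. Then the model embeds in an LNL-EWire model, with $Fj=J$, and with $\run$ as the relative monad morphism. If $\bH$ is complete, then $\bL$ can be taken to be a complete and cocomplete regular extension of $\bC$.
\end{thm}

\begin{proof}
Suppose first that $\bH$ is complete, and let $\bL$ be given by Theorem~\ref{thm:completion}. It is closed and has all copowers, so it is an LNL model. For $h\in\bH_0$ the copower $Jh$ is distributive, so it is still a copower in $\bL$, and we choose $Fh=Jh$. Put $\bL_0=\bC$. Then $GFj=\bC(I,J-)$. The two relative monad structures agree, since both come from the isomorphisms $\bC(Jh,A)\cong[h,\bC(I,A)]$. So $\run$ is the required morphism.

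In general, let $\bH_+$ be $\bH$ with a new strict initial object $0$. It is cartesian closed, with $0\times x=0$ and $[0,x]=1$ for all $x$, and $[h,0]=0$ for $h\in\bH$. The inclusion of $\bH$ preserves finite products and exponentials. Moreover $\bH_+$ is complete: a small diagram with a cone in $\bH$ keeps its limit, and every other small diagram has limit $0$.

Apply Theorem~\ref{thm:completion} over $\bH_+$ to obtain $\bL_+$. Let $\bL$ be the full subcategory of those $X$ for which neither $\bL_+(I,X)$ nor $\bL_+(X,I)$ is $0$. It contains $\bC$. We use repeatedly that there is no map from an object of $\bH$ to $0$. For $X,Y\in\bL$, the composition map
\[
\bL_+(X,I)\times\bL_+(I,Y)\to\bL_+(X,Y)
\]
shows that $\bL$ is enriched in $\bH$. Tensoring maps shows that $X\otimes Y\in\bL$. We have $X\lin Y\in\bL$ because of
\[
\bL_+(I,X\lin Y)\cong\bL_+(X,Y),\qquad
\bL_+(I,X)\times\bL_+(Y,I)\to\bL_+(X\lin Y,I).
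\]
For $h\in\bH$, we have $h\odot X\in\bL$ because of
\[
h\times\bL_+(I,X)\to\bL_+(I,h\odot X),\qquad
\bL_+(h\odot X,I)\cong[h,\bL_+(X,I)].
\]
So $\bL$ is a closed $\bH$-category with copowers, and we conclude as before.
\end{proof}

\subsection{Example: enrichment in dcpos}\label{sub:dcpo}
The category $\Dcpo$ is neither locally presentable nor locally bounded. To see this, let $\lambda$ be a small infinite regular cardinal. The dcpo $\lambda+1$ is the $\lambda$-filtered colimit of its retracts $\beta+1$, for $\beta<\lambda$. The constant map with value $\lambda$, from any nonempty dcpo, factors through none of them. So no nonempty dcpo is presentable, or bounded for any proper factorization system.

However, $\Dcpo$ is complete and well-powered, so Theorem~\ref{thm:embedding} and Proposition~\ref{prop:canonical} apply.

\begin{cor}
Every small EWire model over $\Dcpo$ embeds in a complete and cocomplete LNL-EWire model. The linear category can be taken to be a full subcategory of $[\bC\op,\Dcpo]$.
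\end{cor}

This covers the models of finite-dimensional C*-algebras in~\cite[\S3]{rs}, with unital or subunital maps, after passing to a skeleton. It also covers any small full subcategory of the W*-algebra model there that is closed under tensor products and the required copowers. Classical wire types may be infinite, as the type of integers is. Infinite sums over which $\otimes$ distributes, such as those used to define list types, remain sums in the linear category.

\section{Necessity of completeness}\label{sec:converse}

\subsection{Gaps in the host}

\begin{defi}
A \emph{gap} in $\bH$ consists of small diagrams $a:\II\to\bH$ and $d:\JJ\to\bH$, with maps $m_{ij}:a_i\to d_j$ natural in $i$ and $j$. An \emph{interpolant} is an object $x$, with a cocone $u_i:a_i\to x$ and a cone $v_j:x\to d_j$, such that $v_j\circ u_i=m_{ij}$.
\end{defi}

\begin{prop}\label{prop:gap}
Let $\bH$ be a cartesian closed category with an initial object, and fix $T$ and $\bH_0$. For every gap in $\bH$ there is a small EWire model $(\bC,\bH,\bH_0,T)$ that embeds in an LNL-EWire model only if the gap has an interpolant.
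\end{prop}

\begin{proof}
We may assume that $\II$ and $\JJ$ are posets. Indeed, replace $\JJ$ by the poset that has two elements $j^0,j^1$ for each object $j$, and one element $f$ for each arrow $f:j\to k$, with $j^0<f$ and $k^1<f$. Send these two inequalities to $d(f):d_j\to d_k$ and to the identity of $d_k$. The new diagram has the same cones as the old one, as identity arrows force the components at $j^0$ and $j^1$ to agree. Treat $\II$ dually.

\myparagraph{An ordered monoid of wire types}
Let $M$ have the distinct elements
\[
I,\quad A,\quad B,\quad Z,\quad\top,\quad X_i,\quad Y_j,\quad X_iA,\quad X_iB,\quad X_iY_j\qquad(i\in\II,\ j\in\JJ).
\]
Give $M$ the commutative multiplication with unit $I$ in which the product of two elements other than $I$ is $\top$, except for
\begin{gather*}
X_i\cdot A=X_iA,\qquad X_i\cdot B=X_iB,\qquad X_i\cdot Y_j=X_iY_j,\\
Y_j\cdot A=B,\qquad (X_iA)\cdot Y_j=X_iB,\qquad (X_iY_j)\cdot A=X_iB.
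\end{gather*}
It is associative. However it is bracketed, a product of three elements other than $I$ is $X_iB$ if the factors are $X_i,Y_j,A$ in some order, and is $\top$ otherwise.

Order $M$ with $\top$ as greatest element. For $i\le i'$ and $j\le j'$, put
\begin{equation}\label{eq:ord1}
X_{i'}\le X_i,\quad X_{i'}A\le X_iA,\quad X_{i'}B\le X_iB,\quad Y_{j'}\le Y_j,\quad X_{i'}Y_{j'}\le X_iY_j,
\end{equation}
and for all $i$ and $j$, put
\begin{equation}\label{eq:ord2}
I\le X_iA,\qquad Y_j\le X_iB,\qquad X_iB\le Z,\qquad Y_j\le Z.
\end{equation}
With equality, these relations already form a partial order.

Multiplication is monotone. It suffices to consider $W<W'$ and $U\ne I$ with $UW'\ne\top$. Then $W'$ has one of the forms $X_i$, $Y_j$, $X_iA$, $X_iY_j$. If $W$ has the same form, then $UW\le UW'$ by~\eqref{eq:ord1} or by equality. Otherwise $W=I$, $W'=X_iA$ and $U=Y_j$, and we need $Y_j\le X_iB$, which is in~\eqref{eq:ord2}.

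We record one further property:
\begin{equation}\label{eq:prime}
\text{$I$ is minimal, and $UW=Z$ only if $\{U,W\}=\{I,Z\}$.}
\end{equation}

\myparagraph{The circuits}
Since $\bH$ is cartesian closed, $0\times h$ is initial for every $h$. Define an $\bH$-category $\cat M$, with object set $M$, by
\[
\cat M(X_iB,Z)=a_i,\qquad\cat M(Y_j,Z)=d_j,
\]
and in all other cases $\cat M(W,W')=1$ if $W\le W'$ and $\cat M(W,W')=0$ if not. Composition along $W\le W'<Z$ is given by the maps of the diagrams $a$ and $d$ and by the maps $m_{ij}$. Composition along $W\le Z\le Z$ is the identity. Every other composition map has initial domain or terminal codomain. Associativity amounts to the functoriality of $a$ and $d$ and the naturality of $m$.

Let $\otimes$ be multiplication on objects. We need maps
\[
\cat M(U,U')\times\cat M(W,W')\to\cat M(UW,U'W').
\]
By monotonicity there is a unique one unless $U\le U'$, $W\le W'$ and $U'W'=Z$. In that case~\eqref{eq:prime} shows that one factor of the domain is $\cat M(I,I)=1$, and we project onto the other.

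Take the coherence isomorphisms and the symmetry to be identities. Each axiom of a symmetric monoidal $\bH$-category equates two maps from a product of hom-objects into some $\cat M(W,W')$. It is automatic unless all the hom-objects in the domain are between ordered elements and $W'=Z$. In that case, by~\eqref{eq:prime}, all tensor factors but one are constantly $I$, and the two sides are the same map.

To add classical wires, let $\bC\subseteq\widehat{\cat M}$ be the full subcategory on the presheaves $h\odot yW$, where $h$ is a finite product of objects of $\bH_0$. Its hom-objects
\[
\bC(h\odot yW,\,k\odot yW')\cong[h,\,k\times\cat M(W,W')]
\]
lie in $\bH$. It is closed under $\otimes$ and has distributive copowers by $\bH_0$. As in Lemma~\ref{lem:step}, we regard $\cat M$ as a full symmetric monoidal subcategory. The unit $h\to\bC(I,Jh)\cong h\times\cat M(I,I)$ is invertible. So the relative monad is the trivial one, and the unit of $T$ serves as $\run$. This is the required model.

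\myparagraph{The interpolant}
Suppose that the model embeds in $\bL$. Each inequality $W\le W'$ with $W'\ne Z$ gives an arrow of $\cat M$, and these arrows are closed under composition and tensor. Write $s_i:I\to X_i\otimes A$ for the arrow given by $I\le X_iA$.

Let $N=A\lin B$ in $\bL$. Let $p_j:Y_j\to N$ be the transpose of the identity $Y_j\otimes A=B$, and define the comb
\[
q_i:\ N\xrightarrow{\ s_i\otimes N\ }X_i\otimes A\otimes N\cong X_i\otimes(N\otimes A)\xrightarrow{\ X_i\otimes\ev\ }X_i\otimes B.
\]
The arrow $Y_{j'}\le Y_j$ becomes the identity of $B$ when tensored with $A$, so its composite with $p_j$ is $p_{j'}$. The arrow $X_{i'}A\le X_iA$ carries $s_{i'}$ to $s_i$, so $X_{i'}B\le X_iB$ carries $q_{i'}$ to $q_i$. Since $\ev\circ(p_j\otimes A)=1_B$, naturality gives $q_i\circ p_j=s_i\otimes Y_j$. This is the arrow $Y_j\le X_iB$.

Now apply $\bL(-,Z)$. We obtain a cocone followed by a cone,
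\[
a_i=\bL(X_iB,Z)\xrightarrow{\ \bL(q_i,Z)\ }\bL(N,Z)\xrightarrow{\ \bL(p_j,Z)\ }\bL(Y_j,Z)=d_j,
\]
with composite $m_{ij}$. So $\bL(N,Z)$ is an interpolant.
\end{proof}

\subsection{From gaps to limits}
A category satisfies the \emph{solution set condition} if every small diagram has a small set of cones such that each cone factors through one of them. This holds in every small category and in every complete category.

\begin{thm}\label{thm:converse}
Let $\bH$ be a cartesian closed category.
\begin{enumerate}
\item $\bH$ is complete if and only if every small EWire model over $\bH$ embeds in an LNL-EWire model in which $\bL$ is complete.
\item Suppose that $\bH$ has an initial object and that idempotents split in $\bH$. Suppose also that $\bH$ has a small dense subcategory, or satisfies the solution set condition. Then $\bH$ is complete if and only if it is universal.
\end{enumerate}
In both parts, completeness already follows from the embeddability of the models with any one choice of $T$ and $\bH_0$.
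\end{thm}

\begin{proof}
If $\bH$ is complete, then the embeddings exist by Theorem~\ref{thm:embedding}. For the converses, let $D$ be a small diagram in $\bH$.

For (1), let $\bC$ be a small full subcategory of $\bH$ that contains $\bH_0$ and $D$ and is closed under finite products. Enrich it by exponentials, and take $\otimes=\times$. Then $\bC(I,Jh)\cong h$, so the unit of $T$ makes this an EWire model. Embed it in a complete $\bL$. The right adjoint $G$ preserves the limit of $D$ in $\bL$, and $GD\cong\bC(1,D)\cong D$. So $D$ has a limit in $\bH$.

For (2), every gap has an interpolant by Proposition~\ref{prop:gap}. It suffices to find a cone $(x,v)$ over $D$ and, for each cone $(z,w)$, a map $\theta(w):z\to x$, such that
\begin{equation}\label{eq:theta}
v\circ\theta(w)=w,\qquad\theta(w\circ g)=\theta(w)\circ g.
\end{equation}
For then $e=\theta(v)$ is idempotent, and $\theta$ is a natural bijection between cones and maps $g$ with $e\circ g=g$. A splitting of $e$ is thus a limit of $D$.

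Suppose that $\cat A\subseteq\bH$ is small and dense. The cones over $D$ with apex in $\cat A$ form a small category, and their apexes form a gap with $D$. Let $(x,u,v)$ be an interpolant. Given a cone $(z,w)$, the maps $u_{w\circ f}:a\to x$, indexed by $f:a\to z$ with $a\in\cat A$, are compatible. By density there is a unique $\theta(w):z\to x$ with $\theta(w)\circ f=u_{w\circ f}$ for all such $f$. Both equations in~\eqref{eq:theta} hold after composing with maps out of $\cat A$, so they hold.

Suppose instead that the solution set condition holds. A solution set, viewed as a discrete diagram, forms a gap with the given diagram. An interpolant is a weak limit, that is, a cone through which every cone factors. So all small diagrams have weak limits. Let $(x_0,v_0)$ be a weak limit of $D$. Pairs $g,g':z\to x_0$ with $v_0\circ g=v_0\circ g'$ are the cones over another small diagram, so there is a weakly universal such pair $p,q:r\to x_0$.

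The diagram $p,q:r\rightrightarrows x_0$ forms a gap with $D$. An interpolant gives a cone $(x,v)$ and a map $u:x_0\to x$ with $u\circ p=u\circ q$ and $v\circ u=v_0$. Put $\theta(w)=u\circ g$, for any $g$ with $v_0\circ g=w$. Any two choices of $g$ factor jointly through $(p,q)$, so $\theta$ is well defined, and it satisfies~\eqref{eq:theta}.
\end{proof}

\subsection{Examples}\label{sub:examples}

\myparagraph{Finite sets, and small hosts}
The simplest gaps already show that some hypothesis on the host is needed.

\begin{cor}
The category of finite sets is not universal. More generally, an essentially small cartesian closed category with an initial object is universal if and only if it is equivalent to a complete Heyting algebra.
\end{cor}

\begin{proof}
Suppose that $\bH$ is universal and is not a preorder. Currying two distinct parallel maps gives an object $b$ with distinct points $b_0,b_1$. For a small cardinal $\lambda$, consider the gap with $\II=\JJ=\lambda$ discrete, $a_i=1$ and $d_j=b$, where $m_{ij}=b_1$ if $i=j$ and $m_{ij}=b_0$ otherwise. In an interpolant, the points $u_i$ are pairwise distinct. This is impossible when $\lambda$ exceeds the size of every hom-set of $\bH$. So $\bH$ is a preorder. Idempotents then split, and Theorem~\ref{thm:converse}(2) shows that $\bH$ is complete. The converse is Theorem~\ref{thm:embedding}.
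\end{proof}

For finite sets the obstruction is concrete. There is a symmetric monoidal category with finite hom-sets such that, in any closed extension, there are infinitely many maps $(A\lin B)\to Z$.

\myparagraph{Continuous domains}
The usual categories of domains~\cite{abramsky-jung} have no initial object, but a variant of the construction applies. Let $\Omega$ be the dcpo $\omega+1$, and let $(-)_\bot$ adjoin a new least element.

\begin{prop}
Let $\bH$ be a full subcategory of $\Dcpo$ that is closed under finite products and function spaces, and that contains $1_\bot$, $\Omega_\bot$ and $(\Omega^2)_\bot$. If every object of $\bH$ is continuous, then $\bH$ is not universal. In particular, algebraic lattices, Scott domains, bifinite domains and FS-domains do not form universal hosts.
\end{prop}

\begin{proof}
Consider the gap in $\Dcpo$ from
\[
\Omega\xleftarrow{\ \omega\ }1\xrightarrow{\ \omega\ }\Omega
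\qquad\text{to}\qquad
\Omega^2\xrightarrow{\ \max\ }\Omega\xleftarrow{\ \omega\ }1
\]
that is determined by the two maps $n\mapsto(n,\omega)$ and $n\mapsto(\omega,n)$. Both diagrams are indexed by posets. Form $\cat M$ as in Proposition~\ref{prop:gap}, and change base along the lax symmetric monoidal functor $(-)_\bot$. The hom-objects now lie in $\bH$. With $\bH_0=\{1\}$ and $T$ the identity, this is an EWire model. The arrows of $\cat M$, and the equations between them, are still present. So if the model embeds, the last part of the proof of Proposition~\ref{prop:gap} gives an interpolant $x\in\bH$ for the lifted gap.

We then have continuous maps $u_1,u_2:\Omega_\bot\to x$ and $v:x\to(\Omega^2)_\bot$ such that
\[
u_1(\omega)=u_2(\omega),\qquad v(u_1(n))=(n,\omega),\qquad v(u_2(n))=(\omega,n).
\]
By the cone condition, every value of $v$ other than $\bot$ has a coordinate equal to $\omega$. Since $x$ is continuous, there is some $s$ way below $u_1(\omega)$ with $v(s)\neq\bot$. For some finite $n$ we have both $s\le u_1(n)$ and $s\le u_2(n)$. Hence $v(s)\le(n,n)$, a contradiction.
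\end{proof}

\myparagraph{The side conditions}
The initial object cannot be omitted from Theorem~\ref{thm:converse}(2). The category of nonempty sets is cartesian closed, has split idempotents, and has the singleton as a dense object. It is not complete, yet it is universal by Theorem~\ref{thm:embedding}.

Nor can the size condition be omitted. Let $\bH$ be the chain $\kappa+\omega\op$. It is a Heyting algebra, so it is cartesian closed, with an initial object and split idempotents. It is not complete, as $\omega\op$ has no meet. But every small set of objects lies in one of the complete Heyting subalgebras $\bH^\beta=(\beta+1)+\omega\op$, for $\beta<\kappa$. Run the proof of Theorem~\ref{thm:completion} using only the tasks that request copowers and internal homs. At each stage, apply Lemma~\ref{lem:step} over some $\bH^\beta$ that contains $\bH_0$, the current hom-objects, and the weights of all copowers requested so far. These universal properties mean the same over $\bH^\beta$ as over $\bH$. The union is a closed $\bH$-category with all copowers, so $\bH$ is universal.

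\subsection*{Summary}
In Section~\ref{sec:completion} we constructed closed completions of enriched monoidal categories using only limits in the base. In Section~\ref{sec:embedding} we deduced that the embedding theorem of~\cite{rs} holds over every complete host, including $\Dcpo$. In Section~\ref{sec:converse} we showed that completeness is exactly the condition for embedding in complete LNL-EWire models, and that under the hypotheses of Theorem~\ref{thm:converse}(2) it is exactly the condition for embedding at all. We have not classified the universal hosts outside those hypotheses. In particular, we do not know whether the splitting of idempotents can be dropped from them.

\end{document}
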